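\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calL{\mathcal{L}}
\def\eps{\varepsilon}
\def\GL{\mathrm{GL}}
\def\dist{\mathrm{dist}}
\def\one{\mathbf{1}}

\title{LU factorization over a DVR: exact law and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be a complete discrete valuation ring with finite residue field,
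and let $V_L$ be the valuation of the common denominator of the factor $L$
in the LU decomposition of a random $d\times d$ matrix over $R$. For the
Haar measure, Caruso determined the mean of $V_L$ up to a bounded error.
We compute its law exactly, for every $d$ and also for block
decompositions. We then allow independent entries with an arbitrary common
law, and give a necessary and sufficient condition for $V_L$ to behave
asymptotically as in the Haar case. Over $\Z_p$, every law other than a
point mass satisfies this condition.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\bigskip
\noindent\hrulefill
\bigskip

In all that follows, $R$ is a complete discrete valuation ring with
normalized valuation $v_R$, uniformizer $\pi$ and fraction field $K$. Its
residue field is finite, of cardinality $q$ and characteristic $p$. For a
vector or a matrix $X$ over $K$, we write $\|X\|=q^{-v}$, where $v$ is the
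least valuation of an entry of $X$. If $M=LU$ is the LU decomposition of a
$d\times d$ matrix, with $L$ unit lower triangular, we define $V_L$ by
$\|L\|=q^{V_L}$.

The determinant and the elementary divisors of a Haar random matrix over
$R$ were studied in \cite{FW,abdel,evans}. The variable $V_L$ was
introduced by Caruso \cite{caruso} in connection with the loss of precision
in $p$-adic linear algebra (see also \cite{CRV}). Put
$$E(q,d)=\sum_{v\geq1}\big[1-(1-q^{-v})^d\big]=\log_q d+O(1).$$
Theorem 1.1 of \cite{caruso} places $\E[V_L]$ between
$E(q,d)-\frac1{q-1}$ and $E(q,d)$. The same paper bounds the probability of
a deviation of size $s$ by $O((1+s\log q)\,q^{-s})$, and the standard
deviation by $6.5$. We know of no later improvement of these estimates, and
of no extension to other measures. Over the reals, Urschel \cite{urschel}
has found the limit law of the growth factor of a Gaussian matrix without
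pivoting. For real entries of finite support, Orellana Mateo, Urschel and
West \cite{OUW} prove that, with probability bounded away from zero, the
decomposition exists and has polynomial growth.

In \S\ref{sec:haar} we replace Caruso's estimates by the identity
$$\Prob[V_L<v]=\prod_{n=2}^d\Big(1-\frac{q^n-q}{q^n-1}\,q^{-v}\Big)
\qquad(v\geq1).$$
It shows that $E(q,d)-\E[V_L]$ has exact order $1/d$ for fixed $q$, and
that the lower tail of $V_L$ is doubly exponential.

This identity comes from a symmetry of the Haar measure. In
\S\ref{sec:univ}, which is the main part of the paper, we remove the
symmetry. We show that for independent entries of any law $\mu$, the
asymptotic law of $V_L$, given that the decomposition exists, depends only
on a ``hull'' of the support of $\mu$ (as soon as this hull is infinite),
and we determine exactly when it is the law of the Haar case. Universality
is well known for cokernels \cite{maples,wood}. The work closest to ours is
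that of Lvov \cite{lvov,lvov2}, who treats matrices and their corners over
a fixed finite local ring. Since $V_L$ has size $\log_q d$, it cannot be
read in a fixed quotient of $R$. Our main tool (Proposition
\ref{prop:equi}) is a version of Lvov's column-swapping estimate in which
the quotient grows with the dimension.

\section{The law of $V_L$ under the Haar measure}
\label{sec:haar}

Let $M$ be a $d\times d$ matrix over $K$. We denote by $M_j$ its top left
$j\times j$ corner and set $\delta_j=\det M_j$. If $\delta_j\neq0$, the
span of the first $j$ columns of $M$ contains a unique vector $L_j(M)$
whose first $j$ coordinates are $(0,\dots,0,1)$. We define $Y_j\geq0$ by
$\|L_j(M)\|=q^{Y_j}$. When no $\delta_j$ vanishes, the $L_j(M)$ are the
columns of $L$, so that $V_L=\max_jY_j$. Otherwise we set $V_L=\infty$.

In this section, the entries of $M$ are independent and Haar distributed
on $R$. We put $c_n=\frac{q^n-q}{q^n-1}$.

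\begin{theo}
\label{th:exact}
The variables $Y_1,\dots,Y_d$ are independent, and
$\Prob[Y_j\geq v]=c_{d-j+1}\,q^{-v}$ for every integer $v\geq1$. Hence
$$\Prob[V_L<v]=\prod_{n=2}^d(1-c_nq^{-v})
\qquad\text{and}\qquad
\E[V_L]=\sum_{v\geq1}\Big[1-\prod_{n=2}^d(1-c_nq^{-v})\Big].$$
\end{theo}

\begin{cor}
\label{cor:estimates}
Let $d\geq2$.
\begin{itemize}
\item[a)] For $v\geq1$, we have
$(1-q^{-v})^{d-1}\leq\Prob[V_L<v]\leq(1-q^{-v})^{d-2}$. In particular
$\Prob[V_L<v]=\exp(-dq^{-v})+O(1/d)$, uniformly in $v$.
\item[b)] We have $E(q,d-2)\leq\E[V_L]\leq E(q,d-1)$ and
$\frac1{eqd}\leq E(q,d)-\E[V_L]\leq\frac4{d-1}$.
\item[c)] The standard deviation of $V_L$ is at most
$\frac12+\frac{\sqrt{\zeta(2)}}{\log q}<2.36$.
\end{itemize}
\end{cor}

\subsection{Invariant matrices and Schur complements}

Call a random matrix $M\in\GL_d(K)$ \emph{invariant} if $gM$ has the same
law as $M$ for every $g\in\GL_d(R)$. A Haar random matrix is invariant. The
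argument below has archimedean counterparts: see \cite[\S3]{urschel} for
the rows of $L^{-1}$ in the Gaussian case, and compare \cite{neretin}.

\begin{lemma}
\label{lem:schur}
Let $M=\big(\begin{smallmatrix}B&B'\\C&C'\end{smallmatrix}\big)$ be
invariant, with diagonal blocks of sizes $a$ and $b$. Then $B$ is almost
surely invertible, and the law of $Z=CB^{-1}$ depends only on $a$ and $b$.
Conditionally on $\max(1,\|Z\|)$, the Schur complement $S=C'-ZB'$ is
invariant.
\end{lemma}

\begin{proof}
A subspace of $K^d$ meets $R^d$ in a direct summand. The compact group
$\GL_d(R)$ therefore acts transitively on the subspaces of dimension $a$,
and preserves a unique probability measure on them. This measure is the law
of the span of the first $a$ columns of $M$. That span determines whether
$B$ is invertible and, if so, it is the graph of $Z$. Comparing with a Haar
random matrix gives the first assertion. For the second, multiply $M$ on
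the left by $\big(\begin{smallmatrix}I&0\\0&h\end{smallmatrix}\big)$ with
$h\in\GL_b(R)$. This turns $(Z,S)$ into $(hZ,hS)$, and $\|hZ\|=\|Z\|$.
\end{proof}

\subsection{Proof of the exact formula and of its consequences}

\begin{proof}[Proof of Theorem \ref{th:exact}]
We prove the statement for all invariant matrices, by induction on $d$.
For $d=1$ we have $Y_1=0$ and $c_1=0$. For $d\geq2$, apply Lemma
\ref{lem:schur} with $a=1$. As
$L(M)=\big(\begin{smallmatrix}1&0\\Z&L(S)\end{smallmatrix}\big)$, the
induction hypothesis shows that $(Y_2,\dots,Y_d)$ has the announced law
conditionally on $Y_1$.

The law of $Y_1$ may be computed on a Haar random matrix. Let
$w=\min_{i\geq2}v_R(M_{i,1})$. For $v\geq1$, we have $Y_1\geq v$ exactly
when $v_R(M_{1,1})\geq v+w$. Thus
$$\Prob[Y_1\geq v]=q^{-v}\,\E[q^{-w}]
=q^{-v}\sum_{i\geq0}(1-q^{1-d})\,q^{-(d-1)i}q^{-i}=c_d\,q^{-v}.
\qedhere$$
\end{proof}

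\begin{proof}[Proof of Corollary \ref{cor:estimates}]
a) Set $x=q^{-v}$ and $y=\frac x{1-x}\leq1$. Then
$1-c_nx=(1-x)(1+(1-c_n)y)$. Moreover
$\sum_{n\geq2}(1-c_n)\leq\sum_{n\geq2}\frac1{2^n-1}\leq\frac23<\log2$.
Hence
$$1\leq\prod_{n=2}^d\big(1+(1-c_n)y\big)\leq2^y\leq1+y=(1-x)^{-1}.$$

b) The first claim follows from a) by summing over $v$. For the second,
write $E(q,n)-E(q,n-1)=\sum_{v\geq1}q^{-v}(1-q^{-v})^{n-1}$. The term of
index $v$ is at most $2\int_{q^{-v-1}}^{q^{-v}}(1-s)^{n-1}ds$, so the sum
is at most $2/n$. For $n=d$, the term with $d\leq q^v<qd$ is at least
$1/(eqd)$.

c) For real $x\geq0$, put $F(x)=\prod_{n=2}^d(1-c_nq^{-x})$ and
$\phi=-\log(-\log F)$. From $-\log F(x)=\sum_n\sum_{i\geq1}c_n^iq^{-ix}/i$
we get $\phi'\geq\log q$. Let $\Gamma$ have distribution function
$s\mapsto\exp(-e^{-s})$; its variance is $\zeta(2)$. The variable
$X=\phi^{-1}(\max(\Gamma,\phi(0)))$ is a $\frac1{\log q}$-Lipschitz
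function of $\Gamma$, so its standard deviation is at most
$\sqrt{\zeta(2)}/\log q$. Finally $\lfloor X\rfloor$ has the law of $V_L$,
and $X-\lfloor X\rfloor$ has standard deviation at most $\frac12$.
\end{proof}

\subsection{Extension to block decompositions}

Let $\underline d=(d_1,\dots,d_r)$ be a tuple of positive integers with sum
$d$. As in \cite[\S1.3]{caruso}, define $V_{L,\underline d}$ in the same
way as $V_L$, using the factorization in which $L$ is block lower
triangular with diagonal blocks $I_{d_1},\dots,I_{d_r}$ and $U$ is block
upper triangular. Write $t=1/q$ and $[n]=(1-t)\cdots(1-t^n)$, with
$1/[n]=0$ for $n<0$.

\begin{theo}
The norms of the block columns of $L$ are independent. For $v\geq1$,
$$\Prob[V_{L,\underline d}<v]=\prod_{s=1}^{r-1}
F_v(d_s,\,d_{s+1}+\dots+d_r),\qquad
F_v(a,b)=\sum_{i\in\Z}
\frac{(-1)^i\,t^{vi^2+i(i-1)/2}\,[a]^2[b]^2}{[a-i][a+i][b-i][b+i]}.$$
\end{theo}

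\begin{proof}
By Lemma \ref{lem:schur} and induction on $r$, it suffices to show that
$\Prob[\|Z\|<q^v]=F_v(a,b)$. We may take for $\binom BC$ a Haar random
$(a+b)\times a$ matrix conditioned to have rank $a$ modulo $\pi$, since its
column span has an invariant law. This matrix preserves norms, so
$\max(1,\|Z\|)=\|B^{-1}\|$. Let $n_h$ be the number of elementary divisors
of $B$ divisible by $\pi^h$. We want $\Prob[n_v=0]$.

Before conditioning, a given sequence $n_1\geq n_2\geq\cdots$ has
probability $\frac{[a]^2}{[a-n_1]}\prod_h\frac{t^{n_h^2}}{[n_h-n_{h+1}]}$
(see \cite{FW,evans}). The rank condition has probability $[b]/[b-n_1]$
given $B$, and $[a+b]/[b]$ in total. Therefore
$$\Prob[n_v=0]=\frac{[a]^2[b]^2}{[a+b]}
\sum_{n_1\geq\dots\geq n_v\geq0}
\frac{t^{n_1^2+\dots+n_v^2}\;1_{n_v=0}}
{[a-n_1][b-n_1][n_1-n_2]\cdots[n_{v-1}-n_v]}.$$
The $q$-binomial theorem and the $q$-Vandermonde identity give
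respectively
$$1_{n=0}=\sum_i\frac{(-1)^it^{i(i-1)/2}}{[n-i][n+i]},\qquad
\sum_n\frac{t^{n^2}}{[a-n][b-n][n-i][n+i]}
=\frac{t^{i^2}[a+b]}{[a-i][a+i][b-i][b+i]}.$$
When $b\to\infty$, the second identity becomes
$\sum_n\frac{t^{n^2}}{[a-n][n-i][n+i]}=\frac{t^{i^2}}{[a-i][a+i]}$. Insert
the first identity, sum over $n_v,\dots,n_2$ with this limiting form, and
sum over $n_1$ with the second identity. Each summation contributes a
factor $t^{i^2}$, and the result is $F_v(a,b)$.
\end{proof}

The summation above is the classical Bailey chain, whose link with random
partitions is explained by Fulman \cite{fulman}. The conditioned law of
$(n_h)$ also appears in \cite{vanpeski}.

\section{Entries with an arbitrary law}
\label{sec:univ}

Let $\mu$ be a probability measure on $R$ which is not a point mass, and
let $T$ be its support. Choose $a$ and $a+u$ in $T$ with $v_R(u)$ minimal,
and let $A(\mu)$ be the closed subring of $R$ generated by $(T-a)/u$. A
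closed subring containing a unit $w$ of $R$ contains
$w^{-1}=\lim w^{n!-1}$. It follows that neither $A(\mu)$ nor the
\emph{hull} $a+uA(\mu)$ depends on the choices made. We denote by $\bar\mu$
the uniform (Haar) probability measure on the hull.

Consider a $d\times d$ matrix with independent entries of law $\mu$. The
event $V_L<\infty$ has positive probability, because $\delta_j$ is a
nonconstant affine function of $M_{j,j}$ when $\delta_{j-1}\neq0$. Let
$\calL_d(\mu)$ be the law of $V_L$ conditioned on this event, and let
$\calL_d$ be the law found in Theorem \ref{th:exact}. We write $\dist$ for
the total variation distance. All limits are taken as $d\to\infty$.

\begin{theo}
\label{th:invariance}
Assume that $A(\mu)$ is infinite, which is automatic if $K$ has
characteristic $0$. Then $\Prob[V_L<\infty]$ tends to a limit $\kappa>0$,
and $\dist(\calL_d(\mu),\calL_d(\bar\mu))\to0$.
\end{theo}

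\begin{theo}
\label{th:criterion}
We have $\dist(\calL_d(\mu),\calL_d)\to0$ if and only if $A(\mu)=R$.
\end{theo}

\begin{cor}
\label{cor:Zp}
If $R=\Z_p$ and $\mu$ is not a point mass, then
$\Prob[V_L<v]=\kappa\exp(-dp^{-v})+o(1)$ uniformly in $v\geq1$, with
$\kappa>0$. If moreover $T$ is a finite subset of $\Z$, then
$\E[V_L\mid V_L<\infty]=E(p,d)+o(1)$.
\end{cor}

The corollary applies for instance to entries $\pm1$ in $\Z_2$, although
they are constant modulo $2$. Over $\F_p[[X]]$, the criterion of Theorem
\ref{th:criterion} holds for $T=\{0,1,X\}$ and fails for
$T=\{0,1,X^2,X^3\}$.

\subsection{Preliminaries}

\subsubsection{Normalization of the entries}

Let $A$ be an infinite closed subring of $R$. It is local, with maximal
ideal $A\cap\pi R\neq0$. Fix $z\neq0$ in this ideal, taking $z=p$ if $K$
has characteristic $0$, and set $\nu=v_R(z)$. Let $A_N$ be the image of $A$
in $R/\pi^NR$. Considering sums of distinct powers of $z$, we find
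\begin{equation}
\label{eq:size}
2^{N/\nu}\leq|A_N|\leq q^N.
\end{equation}

\begin{deftn}
A tuple $(a_1,\dots,a_\ell)\in A^\ell$ is \emph{generating} if one of the
differences $a_i-a_j$ is a unit $w$ such that all the $(a_i-a_j)/w$
together generate a dense subring of $A$. A random element of $A$ is
\emph{$\ell$-generating} if $\ell$ independent copies of it form a
generating tuple with probability at least $\frac12$.
\end{deftn}

\begin{lemma}
If $\xi$ has law $\mu$ and $A=A(\mu)$ is infinite, then $(\xi-a)/u$ is
$\ell$-generating for all large $\ell$.
\end{lemma}

\begin{proof}
The ring $R$ is a finitely generated module over $\Z_p$ or $\F_p[[z]]$,
hence so is $A$. The closed ideal $z^2A$ thus has finite index in $A$, and
contains $A\cap\pi^NR$ for some $N\geq1$. Let $B\subset A$ be a closed
subring mapping onto $A_N$. It contains some $z'\in z+z^2A$, and $z'A=zA$.
Then $A=B+z'A$, so $A=B+z'^nA$ for all $n$, and $B=A$.

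Now $(T-a)/u$ contains $0$ and $1$. Hence a tuple is generating as soon as
it meets every class modulo $\pi^N$ met by $(T-a)/u$. The probability of
this tends to $1$ as $\ell\to\infty$.
\end{proof}

Multiplying a matrix by a scalar does not change $L$. \emph{We therefore
work from now on with an infinite matrix $M=\beta J+\eta$}, where
$\beta\in K$, all entries of $J$ are $1$, and the entries of $\eta$ are
independent $\ell$-generating elements of $A$. The case of $\mu$
corresponds to $\beta=a/u$. We set $\bar M=\beta J+\bar\eta$, where the
entries of $\bar\eta$ are independent and uniform on $A$. After enlarging
$\ell$, this is a particular case of $M$. The variables $Y_j$ and $V_L$
refer to the corner of size $d$.

Let $\calE_j$ be the event $\delta_1\cdots\delta_j\neq0$, let
$\calE_\infty=\bigcap_j\calE_j$ and $\kappa=\Prob[\calE_\infty]$. For
$\bar M$ we have $\kappa=1$, since its entries have no atoms. Define
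$\eps>0$ by $1-\eps=2^{-1/\ell}$. An $\ell$-generating variable gives mass
at most $1-\eps$ to each class modulo $\pi$. Implied constants, and the
constant $c>0$, may depend on $R$, $A$, $\ell$ and $\beta$.

\subsubsection{The random variables $V_j$}

Choose $x^{(j)}\in R^j$ of norm $1$ in the kernel of the top left
$(j-1)\times j$ corner of $M$, as a measurable function of this corner. Set
$$X_{i,j}=\sum_{h\leq j}M_{i,h}\,x^{(j)}_h,\qquad
V_j=\max\big(0,v_R(X_{j,j})\big),\qquad
I_j=\sum_{h\leq j}A\,x^{(j)}_h\subset R.$$
In the Haar case, $V_j$ is the variable $V_{j,j}$ of \cite{caruso}. For
$j\geq2$ we have $X_{i,j}=X_{i,j}-X_{1,j}\in I_j$. If $\delta_j\neq0$, the
last column of $M_j^{-1}$ is $x^{(j)}/X_{j,j}$, and
$L_j(M)=(X_{i,j}/X_{j,j})_{i\leq d}$. Given the first $j$ rows, the
$X_{i,j}$ with $i>j$ are independent, and each lies in $\pi R$ with
probability at most $1-\eps$. Consequently
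\begin{equation}
\label{eq:YV}
Y_j\leq V_j\ \text{ if }\delta_j\neq0,\qquad
\Prob[\delta_j\neq0,\ Y_j\neq V_j]\leq(1-\eps)^{d-j}.
\end{equation}
(The $X_{i,j}$ lie in $R$ unless $j=1$ and $\beta\notin R$, and in that
case $Y_1=V_1=0$.)

For the matrix $\bar M$ and $j\geq2$, the variable $X_{j,j}$ is uniform on
$I_j$ given the first $j-1$ rows. By \eqref{eq:size}, we get for this
matrix
\begin{equation}
\label{eq:Vbar}
\Prob[V_j\geq v\mid\text{rows }1,\dots,j-1]
=\frac1{|I_j\bmod\pi^v|}\in\big[q^{-v},\,2^{-v/\nu}\big].
\end{equation}

\subsection{Equidistribution modulo a growing power of $\pi$}

\begin{prop}
\label{prop:equi}
Let $1\leq N\leq n^{1/3}$ and $n-N-1\leq b\leq n$. Let $r_1,\dots,r_b,r$ be
random vectors in $A^n$ whose coordinates are all independent and
$\ell$-generating. Let $W\subset A_N^n$ be the submodule generated by the
$r_i-r_1$. Given $r_1,\dots,r_b$, let $\Delta$ be the total variation
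distance between the law of $r\bmod W$ and the uniform law on $A_N^n/W$.
Then $\E[\Delta]=O(e^{-cn})$.
\end{prop}

For fixed $N$ and identically distributed entries, this is essentially the
column-swapping estimate of \cite{lvov}, and we begin as there with a sum
over characters. To bound this sum uniformly in $N$, we use fingerprints in
the manner of Kleitman and Winston \cite{KW}, together with a lemma on
almost periods, which are a standard tool of additive combinatorics
\cite{TV}.

\subsubsection{Almost periods}

Let $G$ be a finite $A_N$-module and $f$ a probability measure on $G$. We
write $\|f\|_2^2=\sum_gf(g)^2$, we denote by $\tau_gf$ the translate of $f$
by $g$, and by $u_H$ the uniform measure on a subgroup $H$. Set
$\gamma=\eps/10$ and $\alpha=\gamma^2/(100\,\ell^2)$. For an
$\ell$-generating variable $\xi$, define
$$\Pi(f,\xi)=\big\{g\in G:\ \|f*\mathrm{law}(\xi g)\|_2^2
\geq(1-\alpha)\|f\|_2^2\big\}.$$

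\begin{lemma}
\label{lem:periods}
Let $D=\|f\|_2^{-2}$. At least one of the following holds:
\begin{itemize}
\item[i)] $|\Pi(f,\xi)|\leq0.95\,D$ for every $\ell$-generating $\xi$;
\item[ii)] there is a submodule $H\subset G$ containing all the sets
$\Pi(f,\xi)$, such that $|H|\leq D/(1-2\gamma^2)$ and
$\|f-f*u_H\|_2\leq2\gamma\|f\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\omega(g)=\|f-\tau_gf\|_2/\|f\|_2$ is even and subadditive.
The numbers $1-\frac12\omega(g)^2=D\langle f,\tau_gf\rangle$ are
nonnegative and have sum $D$. So the set $B(s)=\{\omega\leq s\}$ satisfies
\begin{equation}
\label{eq:ball}
|B(s)|\leq D/(1-s^2/2)\qquad(0\leq s\leq1).
\end{equation}
If $\xi'$ is an independent copy of $\xi$, the condition $g\in\Pi(f,\xi)$
reads $\E[\omega((\xi-\xi')g)^2]\leq2\alpha$. For $\underline a\in A^\ell$,
put
$$C(\underline a)=\{g\in G:\ (a_i-a_j)g\in B(\gamma)\text{ for all }i,j\}.$$
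Let $\underline a$ consist of independent copies of $\xi$. By Markov's
inequality, a given $g\in\Pi(f,\xi)$ lies outside $C(\underline a)$ with
probability at most $\binom\ell2\cdot2\alpha/\gamma^2\leq0.01$.
Conditionally on $\underline a$ being generating, this probability is at
most $0.02$. We draw two conclusions:
\begin{itemize}
\item[(1)] each $g\in\Pi(f,\xi)$ lies in $C(\underline a)$ for some
generating $\underline a$;
\item[(2)] some generating $\underline a$ satisfies
$|C(\underline a)|\geq0.98\,|\Pi(f,\xi)|$.
\end{itemize}
A generating tuple has a difference which is a unit, so that
$|C(\underline a)|\leq|B(\gamma)|$. If $|B(\gamma)|\leq0.9\,D$, then (2)
gives i).

Assume now that $|B(\gamma)|>0.9\,D$. For $g\in B(4\gamma)$, the sets
$B(\gamma)$ and $g+B(\gamma)$ lie in $B(5\gamma)$, which has fewer than
$1.8\,D$ elements by \eqref{eq:ball}. They must meet, so $g\in B(2\gamma)$.
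Hence $H=B(2\gamma)=B(4\gamma)$ is a subgroup. It satisfies the two
inequalities of ii), by \eqref{eq:ball} and the triangle inequality. If $H$
is a submodule, it contains every $\Pi(f,\xi)$ by (1), and ii) holds.

Suppose finally that $H$ is not a submodule. Take $\underline a$ as in (2),
with its unit $w$. The set $C(\underline a)$ is contained in the subgroup
$H'=\{g:(a_i-a_j)g\in H\text{ for all }i,j\}$, and $wH'\subset H$. If we
had $wH'=H$, then $H$ would be stable under all the $(a_i-a_j)/w$, hence
under $A$. So $|H'|\leq|H|/2$, and
$|\Pi(f,\xi)|\leq|H|/1.96\leq0.95\,D$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:equi}}

We may assume that $n$ is large. Let $G$ be the Pontryagin dual of $A_N$,
written additively and viewed as an $A_N$-module. Let
$\psi:G\to\mathbb C^\times$ be evaluation at $1$. It is nontrivial on every
nonzero submodule. The characters of $A_N^n$ are the maps
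$w\mapsto\psi(w\cdot x)$ with $x\in G^n$, where $w\cdot x=\sum_hw_hx_h$.
Such a character is trivial on $W$ exactly when $r_i\cdot x=r_1\cdot x$ for
all $i$. Put
$$\Phi(x)=\big|\E[\psi(r\cdot x)]\big|,\qquad
\rho_i(x)=\max_{g\in G}\Prob[r_i\cdot x=g]\geq|G|^{-1}.$$
Fourier inversion gives
$$\E[\Delta]\leq\sum_{x\neq0}\Phi(x)\prod_{i=2}^b\rho_i(x)
\leq|G|^{N+2}\sum_{i=2}^b\ \sum_{x\neq0}\Phi(x)\rho_i(x)^n.$$
As $|G|^{N+2}=e^{O(n^{2/3})}$, it suffices to show that each inner sum is
exponentially small. Fix $i$, and write $\rho=\rho_i$ and
$r_i=(\xi_1,\dots,\xi_n)$.

\paragraph{Fingerprints}
Let $x\in G^n$. For a set of indices $S$, let $f_S$ be the law of
$\sum_{h\in S}\xi_hx_h$. Start from $S=\emptyset$ and, as long as some
$h\notin S$ satisfies $x_h\notin\Pi(f_S,\xi_h)$, add the least such $h$ to
$S$. Each step multiplies $\|f_S\|_2^2$ by less than $1-\alpha$, and this
quantity stays in $[|G|^{-1},1]$. So the process stops with
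$|S|\leq s:=\alpha^{-1}\log|G|=O(n^{1/3})$. Run it a second time, from the
empty set and on the indices outside $S$, to obtain a set $S'$.

Exchanging $S$ and $S'$ if necessary, we may assume that $f=f_S$ and
$f'=f_{S'}$ satisfy $\|f'\|_2\leq\|f\|_2$. With $D=\|f\|_2^{-2}$, we have
\begin{equation}
\label{eq:finger}
x_h\in\Pi(f,\xi_h)\ \text{ for }h\notin S\cup S',\qquad
\rho(x)\leq\max(f*f')\leq\|f\|_2\|f'\|_2\leq1/D.
\end{equation}
Call $(S,S',x_{|S\cup S'})$ the \emph{fingerprint} of $x$. It determines
$f$ and $f'$. There are at most $(2n|G|+1)^{2s}=e^{O(n^{2/3})}$
fingerprints. It is thus enough to bound the sum $\Sigma$ of
$\Phi(x)\rho(x)^n$ over the nonzero $x$ with a given fingerprint.

\paragraph{Contribution of one fingerprint}
Apply Lemma \ref{lem:periods} to $f$. In case i), \eqref{eq:finger} and
$D\geq1$ give $\Sigma\leq0.95^{\,n-2s}$. In case ii), the sum has at most
$|H|^n$ terms, and there are two possibilities.

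Suppose first that $x_h\notin H$ for some $h\in S\cup S'$. The ideal
$\{y\in A:yx_h\in H\}$ is then contained in $\pi R$. So the law of
$\xi_hx_h$, and therefore also $f*f'$, gives mass at most $1-\eps$ to each
coset of $H$. It follows that
$$\rho(x)\leq\max(f*u_H*f')+\|f-f*u_H\|_2\|f'\|_2
\leq\frac{1-\eps}{|H|}+\frac{2\gamma}D\leq\frac{1-\eps/2}{|H|},$$
whence $\Sigma\leq(1-\eps/2)^n$.

Otherwise, all the vectors $x$ under consideration lie in $H^n$, and we may
assume $H\neq0$. Let $r'$ be an independent copy of $r$, so that
$\Phi(x)^2=\E[\psi((r-r')\cdot x)]$. If a coordinate of $r-r'$ is a unit,
the average of $\psi((r-r')\cdot x)$ over $x\in H^n$ is zero. The average
of $\Phi^2$ on $H^n$ is therefore at most $(1-\eps)^n$. By the
Cauchy--Schwarz inequality,
$$\Sigma\leq(|H|/D)^n(1-\eps)^{n/2}
\leq e^{4\gamma^2n-\eps n/2}\leq e^{-\eps n/4}.$$
This completes the proof. \qed

\begin{cor}
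\label{cor:small}
Let $N_j=\lfloor j^{1/3}\rfloor$ and $1\leq v\leq N_j$. Let $x\in R^j$ be a
random vector of norm $1$. Assume that row $j$ of $M$ is independent of the
pair formed by $x$ and the preceding rows. Then
$$\Prob\big[(M_jx)_i=0\text{ for }N_j<i<j,\ \text{ and }
v_R((M_jx)_j)\geq v\big]\leq2^{-v/\nu}+O(e^{-cj}).$$
In particular, $\Prob[V_j\geq v]\leq2^{-v/\nu}+O(e^{-cj})$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:equi} with $n=j$ and $N=N_j$ to the rows of
$\eta_j$ of index greater than $N_j$, the last one being $r$. Under the
first condition, $w\mapsto w\cdot x$ induces a homomorphism
$A_N^j/W\to R/\pi^vR$, whose image has at least $|A_v|$ elements. The
second condition prescribes the image of $r$. Given $x$ and the preceding
rows, it has probability at most $|A_v|^{-1}+\Delta$.
\end{proof}

\subsection{Proof of the universality theorems}

\subsubsection{Existence of the decomposition}

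For real entries of finite support, the following is Corollary 1.2 of
\cite{OUW}. The proof given there rests on a Littlewood--Offord inequality
that fails in characteristic $p$. We use instead a resampling argument, in
the spirit of \cite{MT}.

\begin{prop}
\label{prop:kappa}
We have $\kappa>0$.
\end{prop}

\begin{proof}
Let $M^{(0)}=M,M^{(1)},M^{(2)},\dots$ be independent copies of $M$. We
build, corner by corner, a matrix $M^*$ all of whose corners are
invertible. Given $M^*_{j-1}$, let $B_j$ be the matrix obtained by
bordering it with the last row and column of $M_j$. Let $i_j$ be the least
$i$ such that the cofactor of position $(i,j)$ in $B_j$ is nonzero; the
index $i=j$ has this property. If $\det B_j\neq0$, put $M^*_j=B_j$.
Otherwise, obtain $M^*_j$ by replacing the entry $(i_j,j)$ of $B_j$ with
the first $M^{(t)}_{i_j,j}$ that differs from it.

The cofactors of the last column are proportional to
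$(-y(M^*_{j-1})^{-1},1)$, where $y=(M_{j,1},\dots,M_{j,j-1})$ is
independent of $M^*_{j-1}$. So $i_j>N_j$ forces $y$ into a prescribed
subspace of codimension $N_j$. On this subspace, some $N_j$ coordinates are
functions of the others, whence $\Prob[i_j>N_j]\leq(1-\eps)^{N_j}$. By the
Borel--Cantelli lemma, almost surely $i_1,\dots,i_{j-1}\leq N_j$ for all
large $j$.

When these inequalities hold, $B_j$ and $M_j$ have the same rows of index
greater than $N_j$. Apply Corollary \ref{cor:small} to a vector of norm $1$
killed by the first $j-1$ rows of $B_j$. We obtain
$$\Prob[i_1,\dots,i_{j-1}\leq N_j\text{ and }\det B_j=0]
\leq2^{-N_j/\nu}+O(e^{-cj}).$$
This is summable, so almost surely only finitely many entries are replaced.
Thus $M^*$ is almost surely one of the countably many matrices
$(M^{(t(i,j))}_{i,j})_{i,j}$, where $t$ runs over the finitely supported
functions with values in $\N$. Each of them has the law of $M$. If $\kappa$
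were zero, almost surely all of them would have a singular corner, which is
a contradiction.
\end{proof}

\subsubsection{Comparison with the uniform law on the hull}

From now on $d$ is large, $N=\lceil\log^2d\rceil$ and $m=N^3$. The first
step of the next proof adapts Lvov's observation \cite{lvov} that column
swapping is compatible with the two-sided action of triangular matrices.

\begin{prop}
\label{prop:coupling}
One can couple $M_d$ and $\bar M_d$ in such a way that $\bar M_d$ is
independent of $M_m$ and that, with probability $1-O(d^{-4})$, we have
$\delta_j(M)\neq0$ and $Y_j(M)=Y_j(\bar M)$ for all $j$ with $3m<j\leq d$.
\end{prop}

\begin{proof}
All matrices are truncated to size $d$, and $\one$ is the column
$(1,\dots,1)$.

\emph{Outside the corner.} Let $P$ be a random unit lower triangular matrix
over $A$ with independent rows, defined as follows. Its first $m$ rows are
those of the identity. For $i>m$, the vector $(P_{i,1},\dots,P_{i,i-1})$ is
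uniform among the vectors of sum $0$. Let $Q$ be the transpose of an
independent copy of $P$, with $(P,Q)$ independent of $\eta$. The matrices
$\eta$ and $P\eta Q$ have the same corner of size $m$. We reveal the rest
of $P\eta Q$ by adding alternately a row and a column to the current
corner.

Let $n\geq m$, and let $r_1,\dots,r_{n+1}\in A^n$ be the first rows of
$\eta$, truncated to length $n$. The row added to the $n\times n$ corner is
$(r_{n+1}+\sum_{i\leq n}P_{n+1,i}\,r_i)\,Q_n$. Condition on $\eta_n$, $P_n$
and $Q_n$, which determine all that has been revealed. The sum is then
uniform on the module generated by the $r_i-r_1$ with $i\leq n$, and is
independent of $r_{n+1}$. Moreover $Q_n\in\GL_n(A)$. By Proposition
\ref{prop:equi}, the conditional law of the new row modulo $\pi^N$ is at
expected distance $O(e^{-cn})$ from the uniform law. The same argument
applies to the column added to the $(n+1)\times n$ corner.

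Let $\eta'$ have corner $\eta_m$ and independent uniform entries elsewhere.
Summing the errors, we see that the laws of $(\eta_m,\,P\eta Q\bmod\pi^N)$
and $(\eta_m,\,\eta'\bmod\pi^N)$ are at distance $O(e^{-cm})$.

\emph{Inside the corner.} Let $P'$ be the matrix of the operation which
adds to each of the first $m$ rows a combination of the rows
$m+1,\dots,3m$. The coefficient vectors are chosen independently and
uniformly among the vectors of $A^{2m}$ of sum $0$. The differences of the
rows $m+1,\dots,3m$ of $\eta'$, truncated to length $m$, generate $A^m$
except with probability at most $2^{1-m}$. This follows from Nakayama's
lemma and a union bound over the nonzero linear forms on $A_1^m$. When they
do generate, the first $m$ rows of $P'\eta'$ are uniform given $\eta_m$ and
the other rows.

We can therefore construct $\bar\eta$, independent of $\eta_m$, so that
$P'P\eta Q\equiv\bar\eta\pmod{\pi^N}$ with probability $1-O(d^{-4})$. Put
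$M'=P'PMQ$. Since $P'P\one=\one$ and $\one^{\mathrm t}Q=\one^{\mathrm t}$,
we have $P'PJQ=J$, and the congruence says that
$\|M'-\bar M\|\leq q^{-N}$.

\emph{Comparison of the columns.} Let $j>3m$. The matrix $P'P\in\GL_d(R)$
is block lower triangular for the splitting $(j-1,1,d-j)$, with middle
block $1$, and $Q$ is unit upper triangular. Hence $\delta_j(M)\neq0$ if
and only if $\delta_j(M')\neq0$. In that case $L_j(M')=P'P\,L_j(M)$, so
$Y_j(M')=Y_j(M)$.

Let $v=\lfloor N/3\rfloor$. The last column of $\bar M_j^{-1}$ has norm
$q^{V_j(\bar M)}$, and the rows of $\bar M_j$ are exchangeable. By
\eqref{eq:Vbar}, we have $\|\bar M_j^{-1}\|\leq q^v$ for all
$3m<j\leq d$, except with probability at most $d^22^{-v/\nu}=O(d^{-4})$.
Assume this bound and $\|M'-\bar M\|\leq q^{-N}$. Then $M'_j$ is
invertible, and $\|M_j'^{-1}-\bar M_j^{-1}\|\leq q^{2v-N}$. Now $L_j$ is
the product of the matrix of the first $j$ columns by the last column of
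the inverse of the corner. Hence
$$\|L_j(M')-L_j(\bar M)\|\leq\max(1,\|\beta\|)\,q^{2v-N}<1.$$
As $\|L_j(\bar M)\|\geq1$, we get $Y_j(M')=Y_j(\bar M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:invariance}]
The first assertion is Proposition \ref{prop:kappa}. For the second, put
$Z=\max_{3m<j\leq d}Y_j(\bar M)$ and $v=\lfloor\frac12\log_qd\rfloor$. By
\eqref{eq:YV} and \eqref{eq:Vbar},
$$\Prob[Z<v]\leq(1-q^{-v})^{d-4m}+O\big((1-\eps)^m\big)\to0.$$
By Corollary \ref{cor:small} and the Borel--Cantelli lemma, almost surely
$V_j\leq2\nu\log_2j$ for all large $j$. On $\calE_\infty$ all the $V_j$ are
finite. Since $\log m=O(\log\log d)$, it follows that
$\Prob[\calE_\infty,\ \max_{j\leq3m}V_j\geq v]\to0$, both for $M$ and for
$\bar M$. Moreover $\Prob[\calE_m\setminus\calE_\infty]\to0$.

Use the coupling of Proposition \ref{prop:coupling}. Outside an event of
probability $o(1)$, we have $V_L(\bar M)=Z$, the events $\calE_d$ and
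$\calE_m$ of $M$ coincide, and on them $V_L(M)=Z$. As $Z$ is independent of
$\calE_m$, we get, uniformly in $S\subset\N$,
$$\Prob[V_L(M)\in S]=\Prob[\calE_m]\,\Prob[Z\in S]+o(1)
=\kappa\,\Prob[V_L(\bar M)\in S]+o(1).$$
It remains to divide by $\Prob[\calE_d]$, which tends to $\kappa>0$.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:criterion}}

Write $A=A(\mu)$. If $A$ is finite, all minors of $\beta J+\eta$ lie in the
finite set $A+\beta A$, because $J$ has rank one. The entries of $L$ are
quotients of minors. So $\calL_d(\mu)$ is supported by a finite set
independent of $d$, and $\dist(\calL_d(\mu),\calL_d)\to1$. We now assume
that $A$ is infinite. By Theorem \ref{th:invariance}, \emph{we may assume
that $M=\bar M$}.

\paragraph{The case $A=R$}
Here $I_j=R$. By \eqref{eq:Vbar}, the variables $V_2,V_3,\dots$ are
independent, with $\Prob[V_j\geq v]=q^{-v}$. With probability tending to
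$1$, the maximum of $V_2,\dots,V_d$ exceeds $V_1$ and is attained at an
index $j\leq d-m$. By \eqref{eq:YV}, we then have
$V_L=\max(V_2,\dots,V_d)$ with probability tending to $1$. The law of this
maximum does not depend on $\beta$, and $\beta=0$ is the Haar case.

\paragraph{The case $A\neq R$}
As $A$ is closed, $A+\pi^eR\neq R$ for some integer $e\geq1$. Call an index
$j\geq2$ \emph{thin} if $I_j+\pi^eR\neq R$. We claim that there is
$\theta>0$ such that each $j\geq2$ is thin with probability at least
$\theta$.

With probability at least $\prod_{i\geq1}(1-2^{-i})$, the corner
$\eta_{j-1}$ lies in $\GL_{j-1}(A)$. Condition on such a value of
$\eta_{j-1}$. Let $y=(\eta_{i,j})_{i<j}$, and define two vectors of $A^j$:
$$w=(-\eta_{j-1}^{-1}y,\,1),\qquad w'=(\eta_{j-1}^{-1}\one,\,0).$$
They are linearly independent modulo $\pi$. Let $\sigma$ and $\sigma'$ be
the sums of their coordinates; then $\sigma$ is uniform on $A$. The
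$(j-1)\times j$ corner of $M$ sends $w$ to $\beta\sigma\one$ and $w'$ to
$(1+\beta\sigma')\one$. Its kernel is almost surely a line, and contains
$$x=(1+\beta\sigma')\,w-\beta\sigma\,w'.$$
\begin{itemize}
\item Suppose that $\beta\neq0$ and $\beta^{-1}\in A$. With probability at
least $\frac12$, the element $\sigma$ is a unit. Then $x/\beta$ lies in
$A^j$ and has norm $1$.
\item Otherwise, the compact set $1+\beta A$ does not contain $0$. So there
is an integer $e'$, independent of $j$ and $\sigma'$, such that
$\sigma\in\pi^{e'}R$ implies $x/(1+\beta\sigma')\equiv w\pmod{\pi^e}$. This
condition on $\sigma$ has probability at least $q^{-e'}$.
\end{itemize}
In both situations $x^{(j)}$ is a unit multiple of a vector of
$A^j+\pi^eR^j$, so $j$ is thin. This proves the claim.

Choose the integer $v$ so that $\lambda=dq^{-v}$ lies in
$(\frac\theta{4q},\frac\theta4]$. For large $d$ we have $v\geq e$, and the
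probability in \eqref{eq:Vbar} is at least $2q^{-v}$ when $j$ is thin. Let
$\calF_j$ be the event $V_2,\dots,V_{j-1}<v$, and set
$\tau=\Prob[\max_{2\leq j\leq d-m}V_j\geq v]$. Then
\begin{align*}
\tau=\sum_{j=2}^{d-m}\Prob[\calF_j,\ V_j\geq v]
&\geq q^{-v}\sum_{j=2}^{d-m}
\big(\Prob[\calF_j]+\Prob[\calF_j,\ j\text{ thin}]\big)\\
&\geq(d-m-1)\,q^{-v}\,(1+\theta-2\tau).
\end{align*}
Solving for $\tau$ and using \eqref{eq:YV}, we obtain
$\Prob[V_L\geq v]\geq\frac{1+\theta}{1+\theta/2}\,\lambda-o(1)$. Under
$\calL_d$, the same event has probability at most $\lambda$, by Theorem
\ref{th:exact}. Hence $\liminf\dist(\calL_d(\mu),\calL_d)>0$. \qed

\subsubsection{Proof of Corollary \ref{cor:Zp}}

The ring $\Z_p$ has no proper closed subring. The first assertion thus
follows from Theorems \ref{th:invariance} and \ref{th:criterion} and from
Corollary \ref{cor:estimates}.a).

Under $\calL_d$, Corollary \ref{cor:estimates} shows that $V_L$ has mean
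$E(p,d)+o(1)$ and that $V_L-\log_pd$ is bounded in $L^2$. By Theorem
\ref{th:criterion} and the Cauchy--Schwarz inequality, it suffices to prove
the same $L^2$ bound under $\calL_d(\mu)$.

The matrix $uM$ has bounded integer entries. On $\calE_j$, Cramer's rule
therefore gives $V_j\leq v_R(\det(uM_j))\leq Cj^2$ for some constant $C$.
Together with Corollary \ref{cor:small}, this shows that
$\E[1_{\calE_j}V_j^8]$ is bounded independently of $j$. Hence
$$\E\Big[1_{\calE_d}\max_{j\leq3m}(V_j-\log_pd)_+^2\Big]
\leq\sum_{j\leq3m}\frac{\E[1_{\calE_j}V_j^8]}{(\log_pd)^6}=O(1).$$
By Proposition \ref{prop:coupling} and \eqref{eq:YV}, on $\calE_d$ and
outside an event of probability $O(d^{-4})$, we have
$$\max_{3m<j\leq d-m}V_j(\bar M)\leq V_L(M)\leq
\max\Big(\max_{j\leq3m}V_j(M),\ \max_{3m<j\leq d}V_j(\bar M)\Big).$$
The exceptional event contributes $O(1)$ to the second moment, as
$V_L\leq Cd^2$ on $\calE_d$. The two maxima involving $\bar M$ are maxima
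of $d-o(d)$ independent geometric variables, so they differ from $\log_pd$
by $O(1)$ in $L^2$. The bound follows. \qed

\begin{rem}
The proofs use only that the entries of $\eta$ are independent and
$\ell$-generating for a common $\ell$. In particular, the first assertion
of Corollary \ref{cor:Zp} holds for the corners of any infinite matrix over
$\Z_p$ whose entries are independent, not necessarily with the same law,
and give mass at most $1-\eps$ to each class modulo $p$, for a fixed
$\eps>0$.
\end{rem}

\begin{rem}
We have not obtained a rate of convergence in Theorem \ref{th:invariance},
nor a closed formula for $\calL_d(\bar\mu)$ for every hull. When $0\in T$
and $A(\mu)$ is itself a discrete valuation ring, such a formula is given
by Theorem \ref{th:exact} applied to $A(\mu)$, after rescaling the
valuation.
\end{rem}

\end{document}
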